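\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\avg}[1]{\langle{#1}\rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Statistical mechanics of Euclidean and hyperbolic random geometric graphs:\\ Exact critical point and a hub phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ostilli and Bianconi found numerically that a chemical potential $\mu$ for the links makes a random geometric graph (RGG) on the circle jump from a sparse to a nearly complete graph, and asked what happens in hyperbolic space. Here we prove this first order transition for every rigid hidden-variables model that satisfies one spectral condition. Its width in $\mu$ is of order $N^{-2}$, where $N$ is the number of nodes. For Euclidean and hyperbolic RGG we locate it at $N\mu_c=2\ln(1/\omega)+o(1)$, where $\omega$ is the largest measure of a clique, which we compute. In Euclidean space the average connectivity does not respond to $\mu$ before the jump. In the hyperbolic plane the scenario is different whenever the degree exponent satisfies $2<\gamma<4$. A third phase appears, in which hubs gather at the center and the average connectivity grows as a tunable power of $N$. We give its exact asymptotics up to the critical point. We also find the exponential cost of every link density skipped by the jump.
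\end{abstract}

\maketitle

\section{Introduction}

Many network models give each node a hidden variable, such as a position, and decide the links from these variables. If the hidden variables may respond to a constraint on the graph, the model becomes a system of interacting particles, and one can ask for its phase diagram. The simplest case is a random geometric graph (RGG) with a chemical potential $\mu>0$ for the links. In spatial statistics this is the attractive Strauss model, whose tendency to collapse is well known \cite{Strauss,Gates}.

Ostilli and Bianconi \cite{OB} derived saddle point equations for the node distribution of this ensemble. Iterating them on the circle, they observed a jump of the average connectivity from $O(1)$ to $O(N)$ at $\mu\simeq0.25$, with no typical graphs in between. They gave a counting argument suggesting that this happens in any geometry, and left open the non Euclidean case, in particular the hyperbolic RGG of Ref.~\cite{Hyper}.

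The closest rigorous works concern a moderate excess of links. Chatterjee and Harel \cite{CH} proved that a Euclidean RGG with a fixed multiple of its mean number of links contains a giant clique. For scale free graphs, an excess of order $N$ is produced by finitely many hubs. This was shown by Stegehuis and Zwart \cite{SZ} without geometry, and by van der Hofstad \textit{et al.} \cite{HHKMM} with it. The transition, however, is decided by graphs with order $N^2$ links, which these results do not reach. To our knowledge it has been neither proved nor located.

In this paper we first prove the transition for a general class of hidden-variables models (Result 1). We then locate it for Euclidean RGG in any dimension (Result 2). The critical point tends to zero with $N$, and the value $0.25$ turns out to be a spinodal. Finally we solve the hyperbolic case (Result 3). There the jump survives, but for $2<\gamma<4$ it is preceded by a phase in which intermediate connectivities are typical. The two-phase scenario of Ref.~\cite{OB} is therefore not universal.

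\section{Hidden-Variables Models}

A rigid model consists of a standard Borel probability space $(\mathcal D,\rho)$ and a symmetric measurable rule $p(h,h')\in\{0,1\}$. Both may depend on $N$. The nodes receive independent variables $h_i$ with law $\rho$, and $i,j$ are linked if $p(h_i,h_j)=1$. We write $\PP$ and $\EE$ for this unbiased ensemble. Let $L$ be the number of links, $x=L/\binom N2$ the link density and $k=2L/N$ the connectivity. The ensemble $\PP_\beta$ of Ref.~\cite{OB} has density $e^{\mu L}/Z$, where
\begin{equation}
Z(\beta)=\EE\, e^{\mu L}=\EE\, e^{N\beta x/2},\qquad \beta=(N-1)\mu\ge0 .
\end{equation}

For measures we put $p(\nu,\nu')=\iint p\,d\nu\,d\nu'$, and for sets $p(A,B)=p(\rho|_A,\rho|_B)$. Further,
\[
f(h)=\int p(h,h')\,d\rho(h'),\qquad m=p(\rho,\rho),\qquad k_0=(N-1)m .
\]
Let $\|p\|_q$ be the norm on $L^q(\rho)$ of the operator with kernel $p$. A \textit{clique} is a subset of $\mathcal D$ all of whose pairs are linked. We fix a clique of measure $\omega$ and set $\ell=\ln(1/\omega)$. Testing on its indicator gives $\|p\|_q\ge\omega$. Our standing assumption is that this bound is nearly attained:
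\begin{itemize}
\item[(H)] $\ell\to\infty$, $\ell=O(\ln N)$, and $\|p\|_q\le\omega^{1-o(1)}$ for some fixed $q\in[2,\infty)$.
\end{itemize}
For the precise critical point we use two more conditions:
\begin{itemize}
\item[(C1)] $p(A,B)\le C\omega\sqrt{\rho(A)\rho(B)}$ for all sets $A,B$.
\item[(C2)] If $\rho(A)=O(\omega)$ and $\rho(A)^2-p(A,A)=o(\omega^2)$, then $\rho(A)\le(1+o(1))\omega$.
\end{itemize}
Condition (C2) says that our clique is asymptotically the largest, even among near cliques. Limits refer to $N\to\infty$. The positive constants $c,C$ do not depend on $N$ or $\beta$.

\section{Typical Configurations in Hidden-Variables Models}

\subsection{Formulation of the problem and outline of the method}

Split $Z=Z_-+Z_+$ according to whether $x\le1/2$ or $x>1/2$. We call $\PP_\beta$ conditioned on $x\le1/2$ the \textit{dilute branch}, with averages $\avg{\cdot}_-$. Define
\begin{equation}
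I_q(t)=\min\left\{\sqrt t,\;q\left(1-\sqrt{1-t}\right)\right\}.
\end{equation}

\textbf{Result 1.} \textit{Assume} (H).
\begin{itemize}
\item[(i)] \textit{Uniformly in $t\in[0,1]$, $\PP(x\ge t)\le\exp\{-N\ell[I_q(t)-o(1)]\}$.}
\item[(ii)] \textit{For each $\eps>0$ there is $c>0$ such that $\PP_\beta(\eps\le x\le1-\eps)\le e^{-cN\ell}$ for large $N$ and all $\beta\ge0$.}
\item[(iii)] \textit{The equation $Z_+=Z_-$ has a unique root $\beta_c$, and $\beta_c=(2+o(1))\ell$. At $\beta=\beta_c+2\tau/N$ with $\tau$ fixed, $x$ converges in law to a Bernoulli variable of mean $1/(1+e^{-\tau})$.}
\item[(iv)] \textit{Suppose also that} (C1) \textit{and} (C2) \textit{hold and that $\ln Z_-=o(N)$ for $\beta=2\ell+O(1)$. Then $\beta_c=2\ell+o(1)$. For fixed $\eta>0$ and $\beta\le2\ell-\eta$, the dilute branch has probability at least $1-e^{-cN}$.}
\end{itemize}

We first reduce the problem to a variational one for the node distribution. We then bound the variational problem, coarsely at all densities and finely near $x=1$.

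\subsection{Analysis}

For a probability $\nu=g\rho$ let $D(\nu)=\int g\ln g\,d\rho$, and let
\[
J(t)=\inf\{D(\nu):p(\nu,\nu)\ge t\}.
\]
The clique gives $J\le\ell$. We claim that, uniformly in $t\in[0,1]$,
\begin{equation}\label{LD}
S:=-\frac1N\ln\PP(x\ge t)\ \ge\ J(t-3N^{-1/4})-O(\ell^2N^{-1/4}).
\end{equation}
The proof uses the conditioning method of Refs.~\cite{RT,JKR}.

Putting all nodes in the clique shows that $S\le\ell$. Condition $\PP$ on $x\ge t$, which leaves the nodes exchangeable. Let $\nu_j$ be the law of $h_{j+1}$ given $h_1,\dots,h_j$, and let $d_j$ be the mean of $D(\nu_j)$. Let $K_j\ge0$ be the mutual information of $h_{j+1}$ and $h_{j+2}$ given the values of $h_1,\dots,h_j$. By the chain rule, $\sum_{j<N}d_j=NS$, and $d_{j+1}-d_j$ is the mean of $K_j$.

With $M=\lceil N^{3/4}\rceil$ it follows that $d_M\le NS/(N-M)\le2\ell$. Hence for some $j<M$ the mean of $K_j$ is at most $2\ell/M$. By Markov's inequality, $K_j\le2N^{-1/2}$ with probability at least $1-\ell N^{-1/4}$.

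The first $j$ nodes touch at most $j(N-1)$ links. So, given their values, nodes $j+1$ and $j+2$ are linked with probability at least $t-2j/N$. Pinsker's inequality gives $p(\nu_j,\nu_j)\ge t-2j/N-\sqrt{K_j/2}$. Therefore
\[
\frac{NS}{N-M}\ge d_j\ge(1-\ell N^{-1/4})\,J(t-3N^{-1/4}),
\]
which proves Eq.~(\ref{LD}).

Since $x$ takes at most $N^2$ values, Eq.~(\ref{LD}) and Jensen's inequality give, for $\beta=O(\ell)$,
\[
N^{-1}\ln Z=\sup_\nu\left[\beta p(\nu,\nu)/2-D(\nu)\right]+o(1).
\]
The stationary points of this functional solve the saddle point equations of Ref.~\cite{OB}.

\subsection{The cost of a given link density}

We show that $J(t)\ge\ell[I_q(t)-o(1)]$ uniformly in $t$. With Eq.~(\ref{LD}), this proves (i).

Let $\nu=g\rho$ have $p(\nu,\nu)\ge t$, and fix $\eta>0$. For $j\ge0$, put $\sigma=(j+2)\eta$ on the set where $j\eta\le(\ln g)_+/\ell<(j+1)\eta$. Then
\begin{equation}\label{Dsig}
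D(\nu)\ge\ell\Big(\int\sigma\,d\nu-2\eta\Big)-1 .
\end{equation}
A nonnegative function bounded by $G$, with integral at most 1, has $L^q$ norm at most $G^{1-1/q}$. By (H), two level sets with values $\sigma,\sigma'$ therefore contribute to $p(\nu,\nu)$ at most
\[
\exp\{\ell[\sigma/q+(1-1/q)\sigma'-1-\eta+o(1)]\}.
\]
Only finitely many pairs of levels have $\sigma+(q-1)\sigma'<q$, so together they contribute $o(1)$. By symmetry, $\nu\otimes\nu$ gives mass $t'\ge t-o(1)$ to the pairs satisfying
\begin{equation}\label{adm}
\sigma+(q-1)\sigma'\ge q\quad\text{and}\quad\sigma'+(q-1)\sigma\ge q .
\end{equation}

It remains to show that $\int\sigma\,d\nu\ge I_q(t')$. For $q=2$ this is an inequality of Hoeffding and Shrikhande \cite{HS}. For general $q$ we use the rounding familiar from the vertex cover problem.

Given $\tau\in(0,1)$, call a point low if $\sigma<1-\tau$, high if $\sigma>1+(q-1)\tau$, and middle otherwise. Let $1-y$ and $z$ be the masses of the high and the middle points. In a pair satisfying (\ref{adm}), the partner of a low point is high. Hence $t'\le1-y^2+z^2$, and this implies
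\[
q(1-y)+z\ge I_q(t').
\]
Indeed, the claim is immediate if $y\le\sqrt{1-t'}$. Otherwise the left side is at least $q(1-y)+\sqrt{y^2-1+t'}$. This function is concave on $[\sqrt{1-t'},1]$, and its values at the endpoints are the two terms of $I_q(t')$.

The average of $q(1-y)+z$ over $\tau$ equals $\int\min(\sigma,q)\,d\nu$. Thus $\int\sigma\,d\nu\ge I_q(t')$. We insert this in Eq.~(\ref{Dsig}) and let $\eta\to0$.

\subsection{The role of the chemical potential}

Put $b=\beta/(2\ell)$. By (i), for every value $t$ of $x$,
\begin{equation}\label{weights}
\EE[e^{\mu L};x=t]\le e^{N\ell[bt-I_q(t)+o(1)]},\qquad\text{while}\qquad Z\ge1,\quad Z_+\ge e^{N\ell(b-1)} .
\end{equation}
The last bound comes from putting all nodes in the clique. We have $bt-\max(0,b-1)\le t$. Also $I_q(t)>t$ on $(0,1)$, because $2(1-\sqrt{1-t})=t+(1-\sqrt{1-t})^2$. This proves (ii).

The ratio $Z_+/Z_-$ increases strictly with $\beta$. For $b=1-\eta$, Eq.~(\ref{weights}) gives $Z_+\to0$, while $Z_-\ge1-2m\to1$ since $m\le\|p\|_q$. For $b=1+\eta$ it gives $Z_-\le e^{N\ell[\eta/2+o(1)]}\ll Z_+$. So the root $\beta_c$ is unique and equals $(2+o(1))\ell$.

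By (ii), at $\beta_c$ the density $x$ tends to 0 or to 1, each with probability $1/2$. Adding $2\tau/N$ to $\beta$ reweights the ensemble by the bounded function $e^{\tau x}$. This proves (iii).

\subsection{The condensed branch}

We show that (C1) and (C2) give, for some $\eps>0$ and uniformly in $0\le\delta\le\eps$,
\begin{equation}\label{near}
J(1-\delta)\ge\ell-\tfrac34\delta\ell-o(1).
\end{equation}
Let $\nu=g\rho$ have $p(\nu,\nu)\ge1-\delta$ and finite $D(\nu)$. Put $s=\ln(\omega g)$, so that $D(\nu)=\ell+\int s\,d\nu$, and let $F(u)=\nu(s\le u)$.

If $0\le\phi\le G$ and $\int\phi\,d\rho\le1$, then $\int_0^G\sqrt{\rho(\phi>v)}\,dv\le\sqrt G$ by Cauchy-Schwarz. Applying (C1) to level sets, we find that the linked pairs in $\{s\le u\}\times\{s\le u'\}$ have $\nu\otimes\nu$ mass at most $Ce^{(u+u')/2}$. Counting both orders of a pair gives
\begin{equation}\label{FF}
F(u)\,[2F(u')-F(u)]\le\delta+2Ce^{(u+u')/2},\qquad u\le u'.
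\end{equation}
In particular $F(-T)^2\le\delta+2Ce^{-T}$. Take $\eps$ small and $T\ge2$ large, so that $F(-T)\le1/40$. Then for $u\ge T$,
\[
F(-u)\le0.6\,\delta+2Ce^{-u/4}+\tfrac14[1-F(u/2)].
\]
If $F(u/2)\ge0.9$, this follows from Eq.~(\ref{FF}) for the pair $(-u,u/2)$. Otherwise the last term alone exceeds $1/40$. We integrate this bound over $T\le u\le1.1\ell$, and use $F(-u)\le e^{\ell-u}$ for larger $u$. The result is
\[
\int(-s-T)_+\,d\nu\le0.66\,\delta\ell+8Ce^{-T/4}+\tfrac12\int(s-T/2)_+\,d\nu+o(1).
\]
On $A=\{s>-T\}$ we have $s-\frac12(s-T/2)_+\ge\min(s,1)\ge1-e^{-s}$, and $\int_Ae^{-s}d\nu=\rho(A)/\omega$. Hence
\begin{equation}\label{sbound}
\int s\,d\nu\ge1-\frac{\rho(A)}{\omega}-(T+1)F(-T)-8Ce^{-T/4}-0.66\,\delta\ell-o(1).
\end{equation}

Note that $\rho(A)\le e^T\omega$. If $\delta\ge\ell^{-1/2}$, the bounded terms in Eq.~(\ref{sbound}) are absorbed by $0.09\,\delta\ell$, and Eq.~(\ref{near}) follows. If $\delta<\ell^{-1/2}$, then $\rho(A)^2-p(A,A)\le\delta e^{2T}\omega^2=o(\omega^2)$, so (C2) gives $\rho(A)\le(1+o(1))\omega$. Letting $T\to\infty$ after $N\to\infty$ again yields Eq.~(\ref{near}).

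Now let $\beta=2\ell+O(1)$. By Eq.~(\ref{weights}), the densities $1/2<x<1-\eps/2$ contribute at most $e^{-cN\ell}$ to $Z_+$. For the others we use Eqs.~(\ref{LD}) and (\ref{near}), with $\beta/2\ge3\ell/4$. Together with the lower bound in Eq.~(\ref{weights}), this gives
\begin{equation}
\ln Z_+=N\left[\beta/2-\ell+o(1)\right].
\end{equation}
Comparing with $\ln Z_-=o(N)$, and using the monotonicity of $Z_+/Z_-$, we obtain (iv).

\subsection{The dilute branch}\label{dilute}

For a small fixed $\eps_0$ let $Z_0(\beta)=\EE[e^{\mu L};x\le\eps_0]$. For $\beta\le2\ell+O(1)$, Eq.~(\ref{weights}) gives $Z_--Z_0\le e^{-cN\ell}$. So we may describe the dilute branch by $Z_0$. The function $\ln Z_0$ is convex, and its derivative is $N/2$ times the mean of $x$ given $x\le\eps_0$.

Suppose that $p(\nu,\nu)\to0$ and that $\beta$ and $|\ln d\nu/d\rho|$ are $O(\ell)$. Under $\nu^{\otimes N}$ the event $x>\eps_0$ has probability at most $e^{-cN}$, by Hoeffding's inequality for $U$-statistics \cite{Hoeffding}. Jensen's inequality on its complement gives
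\begin{equation}\label{lower}
\ln Z_0\ge N\left[\beta p(\nu,\nu)/2-D(\nu)\right]-e^{-cN}.
\end{equation}
Our upper bounds rest on the following estimate, proved in Appendix~\ref{appA}.

\textbf{Lemma.} \textit{For each $C_0\ge1$ there is $\eps_0>0$ with the following property. Let $N'\le N$ nodes be drawn independently from a law $\rho'$, carried by a set on which $\int p(\cdot,h')\,d\rho'(h')\le\Delta$. Suppose that $1/N\le\Delta\to0$ and $0\le\mu N\le C_0\ln(1/\Delta)$. Then for large $N$,}
\begin{equation}\label{lemma}
\ln\EE[e^{\mu L};L\le\eps_0N^2]\le(1+\Delta^{1/3})\,\mu\binom{N'}2p(\rho',\rho')+e^{-\sqrt N}.
\end{equation}

Finally, the Hellinger affinity between $\PP$ and the ensemble conditioned on $x\le\eps_0$ is $Z_0(\beta/2)/\sqrt{Z_0(\beta)}$. If $\ln Z_0=N\beta m/2+o(1)$ holds at $\beta$ and at $\beta/2$, the affinity tends to 1. The total variation distance then tends to 0, and we say that the dilute branch is \textit{indistinguishable} from $\PP$.

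\section{A toy example}

Let $\rho$ be uniform on $Q$ colors, with $Q\to\infty$ and $Q\le N$, and link nodes of equal color. Then $\omega=\|p\|_q=1/Q$, and (C1) and (C2) are immediate. The Lemma gives $\ln Z_-=o(N)$, so $\beta_c=2\ln Q+o(1)$. This agrees with the known critical point $2\frac{Q-1}{Q-2}\ln(Q-1)$ of the mean-field Potts model \cite{Wu}. The uniform solution of the saddle point equations stays linearly stable up to the much larger value $\beta=Q$.

\section{Application to Random Geometric Graphs}

\subsection{Euclidean RGG}

Let $\rho$ be uniform on the $d$-dimensional unit torus, and link nodes at distance at most $r$. We assume $r\to0$ and $r\ge N^{-C}$. Let $\omega$ be the volume of a ball of \textit{diameter} $r$.

\textbf{Result 2.} \textit{All of Result 1 applies, and $\beta_c=2\ln(1/\omega)+o(1)$. For $\beta\le\beta_c+O(1)$ we have $\avg k_-=(1+o(1))k_0$. If $k_0$ is bounded, the dilute branch is indistinguishable from $\PP$ in this whole range. For each $t\in(0,1]$, $\ln\PP(x\ge t)=-(\sqrt t+o(1))N\ell$.}

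Here $f=m=\|p\|_q=2^d\omega$ for every $q$, which gives (H) and (C1). Condition (C2) is checked in Appendix~\ref{appB}. The Lemma with $\Delta=\max(m,1/N)$, and Eq.~(\ref{lower}) with $\nu=\rho$, give for $\beta\le4\ell$
\[
\ln Z_0=\left(1+O(\Delta^{1/3})\right)N\beta m/2+O(e^{-\sqrt N}).
\]
This is $o(N)$, so Result 1(iv) applies. Convexity gives $\avg k_-$. For bounded $k_0$ the error is $o(1)$, which gives indistinguishability.

The upper bound on $\PP(x\ge t)$ is Result 1(i) with $q$ large. For the lower bound, put $\sqrt t\,N+O(1)$ nodes in the clique. This is the mechanism of Ref.~\cite{CH}, on a larger scale.

\subsection{RGG on the circle}

Reference~\cite{OB} uses a circle of length $2\pi$ with $r=4\pi/N$. Then $\omega=2/N$, and
\begin{equation}
\mu_c=\frac{2\ln(N/2)+o(1)}N .
\end{equation}
Linearized at the uniform solution, the iteration used there multiplies the $j$th Fourier mode by $\mu N\sin(jr)/(\pi j)$. The largest multiplier tends to $4\mu$. The reported value $0.25$ is thus the point where the uniform solution loses linear stability. Between $\mu_c$ and $1/4$ that solution is only metastable.

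In the soft rule of Ref.~\cite{OB}, close pairs are linked with probability $a$ and distant pairs with probability $1-a$. After summing over the links, the positions have exactly the law of the rigid model with chemical potential
\[
\ln\frac{ae^\mu+1-a}{(1-a)e^\mu+a}=(2a-1)\mu+O(\mu^3).
\]
For fixed $a\ne1/2$, and in any dimension, the nodes therefore condense at $N\mu=2\ell/(2a-1)+o(1)$.

\subsection{Hyperbolic RGG: the general scenario}

In the model of Ref.~\cite{Hyper}, nodes lie in a disk of radius $R=2\ln(N/\zeta)$ in the plane of curvature $-1$. The angle is uniform, and the radius $r$ has density $\alpha\sinh(\alpha r)/(\cosh\alpha R-1)$. Nodes at distance at most $R$ are linked. The parameters $\zeta>0$ and $\alpha>1/2$ are fixed. The degree exponent is $\gamma=2\alpha+1$, and $k_0$ has a finite positive limit \cite{GPP}. Define
\begin{equation}
B_\alpha=\int_0^1[u(1-u)]^{-1/(2\alpha)}du,\qquad
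\Lambda(\beta)=\frac{2\pi^2N}{\beta^2}\,e^{\beta-\alpha R},
\end{equation}
with the convention $\Lambda=0$ for $\beta<1$.

\textbf{Result 3.}
\begin{itemize}
\item[(i)] \textit{All of Result 1 applies with $q=\max(2,2\alpha)$, and}
\begin{equation}\label{betac}
\beta_c=\begin{cases}\alpha R+o(1),&\alpha\le1,\\ R-2\ln(B_\alpha/\pi)+o(1),&\alpha>1.\end{cases}
\end{equation}
\item[(ii)] \textit{Uniformly for $0\le\beta\le\beta_c+O(1)$,}
\begin{equation}\label{kmean}
\avg k_-=(1+o(1))\left[k_0+2\Lambda(\beta)\right].
\end{equation}
\textit{If $\Lambda\to0$, the dilute branch is indistinguishable from $\PP$. If $\Lambda\to\Lambda_\infty\in(0,\infty)$, then in this branch $(k-k_0)/2$ converges to a Poisson variable of mean $\Lambda_\infty$. If $\Lambda\to\infty$, then with probability tending to 1 in this branch, a set of $(1+o(1))\Lambda$ nodes of mean degree $(1-o(1))N$ touches all but a vanishing fraction of the links.}
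\item[(iii)] \textit{For each $t\in(0,1]$, $\ln\PP(x\ge t)=-(I_q(t)+o(1))N\ell$, where $\ell=\min(\alpha,1)R/2+O(1)$.}
\end{itemize}

The resulting phase diagram, for fixed $\beta/\ln N$, is
\[
\begin{array}{lll}
\text{sparse phase:}&\beta/\ln N<\min(\gamma-2,2),&\avg k\sim k_0,\\
\text{hub phase:}&\gamma-2<\beta/\ln N<\min(\gamma-1,2),\quad&\avg k=N^{\beta/\ln N+2-\gamma+o(1)},\\
\text{condensed phase:}\quad&\beta/\ln N>\min(\gamma-1,2),&\avg k\sim N .
\end{array}
\]
The hub phase exists exactly when $\gamma<4$. For $\gamma\le3$ the jump to $\avg k\sim N$ starts from $4\pi^2N/[(\gamma-1)\ln N]^2$. For $3<\gamma<4$ it starts from a value of order $N^{4-\gamma}/\ln^2N$. For $\gamma\ge4$ it starts from $k_0$, as in Euclidean space.

Part (iii) describes the densities skipped by the jump. Below $t=4q^2/(1+q^2)^2$, which is $16/25$ for $\gamma\le3$, the optimal cost is attained by hubs. Above this value it is attained by a clique. A similar competition is known for triangles in Erd\H{o}s-R\'enyi graphs \cite{LZ}.

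\subsection{Geometric estimates}

Call $y=R-r$ the depth of a node. Its density is at most $Ce^{-\alpha y}$, and is $(\alpha+o(1))e^{-\alpha y}$ for bounded $y$. Two nodes at relative angle $\theta$ have distance $d$ given by
\[
\cosh d=\cosh(r-r')+2\sinh r\sinh r'\sin^2(\theta/2).
\]
They are therefore linked when $|\theta|\le\theta_*(y,y')$, where $\theta_*=(2+o(1))e^{(y+y'-R)/2}$ for bounded depths. For all depths,
\begin{equation}\label{theta}
\theta_*\le Ce^{\sigma(y+y'-R)},\qquad0\le\sigma\le1/2 .
\end{equation}
This is trivial if $r+r'\le R+1$. Otherwise $r,r'\ge1$, and it follows from $\sinh r\ge ce^r$.

A ball of radius $R$ around a node is convex and contains the center. So moving a node radially inward never destroys a link, and $f$ is a nonincreasing function of $r$. Equation~(\ref{theta}) with $\sigma=1/2$ gives $f(r)\le Ce^{-r/2}$.

A node at small radius $r$ misses only nodes of depth $y<r$. By the cosine law it misses those with $y<-r\cos\theta+O(r^2)+o(r)$, where $o(r)$ refers to $N\to\infty$. The mean of $(-\cos\theta)_+$ is $1/\pi$, so
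\begin{equation}\label{fsmall}
1-f(r)=\frac{\alpha r}{\pi}\left[1+O(r)+o(1)\right],\qquad\text{and}\qquad1-f(r)\ge c\min(r,1)\ \text{ for all }r .
\end{equation}

Young's inequality in the angle and H\"older's inequality in the depth turn Eq.~(\ref{theta}) into
\begin{equation}\label{norm}
\|p\|_q\le Ce^{-\sigma R}\,\|e^{\sigma y}\|_q\,\|e^{\sigma y}\|_{q/(q-1)} .
\end{equation}
With $\sigma=\min(\alpha,1)/2$ and $q=\max(2,2\alpha)$, the right side is at most $CRe^{-\sigma R}$. In Appendix~\ref{appB} we verify (C1) and (C2) for a clique of measure
\begin{equation}\label{omega}
\omega=(1+o(1))\times\begin{cases}e^{-\alpha R/2},&\alpha\le1,\\ e^{-R/2}B_\alpha/\pi,&\alpha>1.\end{cases}
\end{equation}
Hence (H) holds as well.

The upper bound in Result 3(iii) is now Result 1(i). For the lower bound, the clique gives the term $\sqrt t$. For the other term, put $n=\lceil(1-\sqrt{1-t})N\rceil$ nodes in $r\le1$ and the rest in $r\le R-1$. Each of the $n$ nodes is linked to every other node, so $x\ge t$. The probability of this event is $e^{-n\alpha R-O(N)}$, and $\alpha R\sim q\ell$.

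\subsection{Counting the hubs}

The rest of Result 3 follows from the formula
\begin{equation}\label{gas}
\ln Z_0(\beta)=N\beta m/2+(1+o(1))\Lambda(\beta)+o(1),\qquad0\le\beta\le\alpha R+O(1).
\end{equation}
In this range $\Lambda=O(N/R^2)$. It suffices to prove Eq.~(\ref{gas}) for $\beta\ge\beta_0=(\alpha-\frac12)R/2$. Indeed, $\Lambda\to0$ on $[0,\beta_0]$. There the upper bound follows by convexity from the one at $\beta_0$, and the lower bound is Eq.~(\ref{lower}) with $\nu=\rho$.

\textit{Lower bound.} Let $\nu=e^\phi\rho/z$, where $\phi=\beta f$ for $r\le1$ and $\phi=0$ elsewhere. By Eq.~(\ref{fsmall}),
\[
z-1=(1+o(1))\,2\alpha^2e^{\beta-\alpha R}\int_0^\infty re^{-\alpha\beta r/\pi}dr=(1+o(1))\Lambda/N .
\]
Since $\|\nu-\rho\|_1\le2(z-1)$, we have $p(\nu,\nu)\ge2\int f\,d\nu-m-4(z-1)^2$. Therefore
\[
\frac\beta2p(\nu,\nu)-D(\nu)\ge\ln z+\frac\beta z\left[m-\rho(r\le1)\right]-\frac{\beta m}2-2\beta(z-1)^2 .
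\]
The quantities $\beta m$, $\beta(z-1)$ and $N\beta\rho(r\le1)$ all tend to 0. So Eq.~(\ref{lower}) gives the lower bound in Eq.~(\ref{gas}).

\textit{Upper bound.} Let $\mathcal H=\{r\le\chi R\}$, with a small constant $\chi\le1/2$ chosen below. Suppose that $\mathcal H$ holds $n$ nodes $h_1,\dots,h_n$, and put $s=\mu n$. Since $\mathcal H$ is a clique, $x\le\eps_0$ forces $n\le\sqrt{\eps_0}N+1$. Taking $\eps_0$ small, we may thus assume that $n/N$ and $s/\beta$ are as small as we like, and that $s\le\chi R/8$.

Include the weight of the links to $h_1,\dots,h_n$ in the law of each outer node. This gives a law $\rho'\propto e^{\mu\sum_ip(h_i,\cdot)}\rho$ on the complement of $\mathcal H$. By H\"older's inequality, its normalizing constant is at most
\begin{equation}\label{holder}
\prod_{i=1}^n\Big(\int e^{s\,p(h_i,h)}d\rho(h)\Big)^{1/n}=e^s\prod_{i=1}^n\left[f(h_i)+(1-f(h_i))e^{-s}\right]^{1/n}.
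\end{equation}
For $n=0$ it is at most 1.

We have $\rho'\le e^s\rho/(1-\rho(\mathcal H))$, with $\rho(\mathcal H)\le Ce^{-\alpha R/2}$. Outside $\mathcal H$ we have $f\le Ce^{-\chi R/2}$. So the Lemma applies to the outer nodes with $\Delta=e^{-\chi R/4}$. The links among them contribute a factor whose logarithm is at most
\[
(1+o(1/\beta))\,e^{2s}N\beta m/2+o(1)\le N\beta m/2+o(1)(n+1).
\]
Here we used $e^{2s}-1\le2\mu ne^{2s}$ and $\beta\mu e^{2s}\to0$. The links inside $\mathcal H$ contribute at most $e^{sn/2}$. We raise Eq.~(\ref{holder}) to the power $N-n$ and integrate over $h_1,\dots,h_n$, obtaining
\begin{equation}\label{sum}
Z_0\le e^{N\beta m/2+o(1)}\sum_n\frac1{n!}\left[(1+o(1))Ne^{\beta-\alpha R}e^{-s/2}\,\Gamma_n\right]^n,
\end{equation}
where
\[
\Gamma_n=e^{\alpha R}\int_{\mathcal H}e^{-(N-n)U/n}d\rho,\qquad U=-\ln\left[f+(1-f)e^{-s}\right].
\]

We claim that $U\ge cs\min(1,r/(1+s))$. Take $r_1\ge4$ such that $f\le e^{-r/4}$ for $r\ge r_1$. If $r\le r_1$ or $s\le1$, the claim follows from $U\ge(1-f)(1-e^{-s})$ and Eq.~(\ref{fsmall}). Otherwise $U\ge\min(r/4,s)-\ln2\ge c\min(r,s)$. Consequently
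\[
e^{-(N-n)U/n}\le e^{-c_1\beta r/(1+s)}+e^{-c_1\beta},
\]
with $c_1>0$ independent of $\chi$. Choose $\chi$ so that $\alpha\chi R\le c_1\beta_0/2$, and then $\eps_0$ so that $c_1\beta/(1+s)\ge2\alpha$. Integration gives $\Gamma_n\le C(1+s)^2/\beta^2$.

The bracket in Eq.~(\ref{sum}) is therefore always at most $C\Lambda$. For $n>N\beta^{-3/2}\gg\Lambda$, the $n$th term is at most $(eC\Lambda/n)^n\le2^{-n}$, and these terms sum to $o(1)$.

For $n\le N\beta^{-3/2}$ we have $s\to0$, so that $(N-n)U/n\ge(1-o(1))\beta(1-f)$. By Eq.~(\ref{fsmall}) and dominated convergence in the variable $\beta r$, we get $\Gamma_n\le(1+o(1))2\pi^2/\beta^2$. The bracket is then at most $(1+o(1))\Lambda$, and summing over $n$ proves Eq.~(\ref{gas}).

\textit{Consequences.} Since $2\ell\le\alpha R+O(1)$, Eq.~(\ref{gas}) gives $\ln Z_-=o(N)$ near $2\ell$. Result 1(iv) and Eq.~(\ref{omega}) then give Eq.~(\ref{betac}).

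If $\Lambda\to0$, indistinguishability follows from Sec.~\ref{dilute}, and convexity gives Eq.~(\ref{kmean}). If $\Lambda$ stays away from 0, then $\beta\to\infty$, and for fixed $\tau$
\[
\ln\frac{Z_0(\beta+\tau)}{Z_0(\beta)}=\tau Nm/2+\Lambda(e^\tau-1)+o(\Lambda).
\]
The left side is the cumulant generating function of $Nx/2=kN/(2N-2)$. This gives the Poisson limit, and $k/(2\Lambda)\to1$ in probability when $\Lambda\to\infty$. Convexity, with $\tau\to0$, gives Eq.~(\ref{kmean}).

Finally let $\Lambda\to\infty$. The terms of Eq.~(\ref{sum}) with $|n-\Lambda|>\eta\Lambda$ are negligible compared with the lower bound, so $n/\Lambda\to1$ in probability. Now repeat the upper bound with $2\mu$ in place of $\mu$ on the $L'$ links among outer nodes. It gives $\ln\avg{e^{\mu L'}}\le N\beta m/2+o(\Lambda)$ conditionally on $x\le\eps_0$, so $L'=o(N\Lambda)$ by Markov's inequality. As $L=(1+o(1))N\Lambda$, the nodes in $\mathcal H$ have the properties stated in Result 3(ii).

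\section{Conclusions}

The first order transition of Ref.~\cite{OB} occurs whenever the operator norm of the link rule is comparable, on a logarithmic scale, to the measure of a clique. In Euclidean and hyperbolic RGG we have located it with an error $o(1/N)$ in $\mu$. What precedes the jump depends on the geometry. On the torus the average connectivity does not respond to $\mu$. In the hyperbolic plane with $\gamma<4$, hubs appear before the condensate does. For $\gamma\le3$, every diverging connectivity $k=o(N/\ln^2N)$ is typical for a suitable $\mu$.

We have not treated negative $\mu$ for rigid rules, link probabilities that vary smoothly with distance, or hyperbolic spaces of higher dimension. Our results concern equilibrium, and do not address the algorithmic hardness discussed in Ref.~\cite{OB}.

\appendix

\section{\label{appA}Proof of the Lemma}

Write $f'=\int p(\cdot,h')\,d\rho'(h')\le\Delta$ and $m'=p(\rho',\rho')\le\Delta$. Fix an order of the nodes, and let $d_i$ be the number of neighbors of node $i$ that precede it. Given $\mu'\ge0$ and $\delta>0$, put $\kappa=e^{\mu'\delta N}$ and $G=e^{2\kappa\mu'N\Delta}$. If $G\le2$, then
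\begin{equation}\label{seq}
\EE[e^{\mu'L};\max_id_i\le\delta N]\le\exp\Big[G^2\kappa\mu'\binom{N'}2m'\Big].
\end{equation}
To see this, bound $e^{\mu'd_i}$ by $1+\kappa\mu'd_i$ and integrate the nodes from last to first. We show by induction that, when node $i$ is reached, each remaining node carries the weight $w_i=e^{G\kappa\mu'(N'-i)f'}\in[1,G]$. Indeed,
\[
\int w_i\,(1+\kappa\mu'd_i)\,d\rho'(h_i)\le\Big(\int w_i\,d\rho'\Big)\exp\Big[G\kappa\mu'\sum_{j<i}f'(h_j)\Big],
\]
and the last factor turns $w_i$ into $w_{i-1}$. Since $\int w_i\,d\rho'\le1+G^2\kappa\mu'(N'-i)m'$, Eq.~(\ref{seq}) follows.

Set $\delta_0=1/(8C_0)$ and $\eps_0=\delta_0^2/2$. For $\mu'=2\mu$ and $\delta=\delta_0$ we have $\kappa\le\Delta^{-1/4}$, so the right side of Eq.~(\ref{seq}) is at most $e^{N\Delta^{2/3}}$ for large $N$. Let $K$ be the maximum degree. Given its position, the degree of a node is binomial, so $\PP(K>\delta N)\le N(e\Delta/\delta)^{\delta N}$ for $\delta>\Delta$. We distinguish three cases.

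\textit{i)} $K\le\Delta^{1/2}N$. Use Eq.~(\ref{seq}) with $\mu'=\mu$ and $\delta=\Delta^{1/2}$. Then $G^2\kappa\le1+\Delta^{1/3}$, which gives the main term of Eq.~(\ref{lemma}).

\textit{ii)} $\Delta^{1/2}N<K\le\delta_0N$. By Cauchy-Schwarz, the square of this contribution is at most $e^{N\Delta^{2/3}}N(e\Delta^{1/2})^{\Delta^{1/2}N}\le e^{-4\sqrt N}$.

\textit{iii)} $K>\delta_0N$ and $L\le\eps_0N^2$. At most $\delta_0N$ nodes have degree above $\delta_0N$. If we put them first, then $d_i\le\delta_0N$ for all $i$. There are at most $2^N$ choices for this set of nodes. The square of the contribution is thus at most $2^Ne^{N\Delta^{2/3}}N(e\Delta/\delta_0)^{\delta_0N}\le e^{-N}$.

The last two contributions sum to at most $e^{-\sqrt N}$, and the bound on the first is at least 1. This proves Eq.~(\ref{lemma}).

\section{\label{appB}Largest cliques and conditions (C1), (C2)}

\textit{The torus.} Let $A$ be as in (C2), and pass to a subsequence on which $\rho(A)/\omega$ has a positive limit. Some point of $A$ is linked to all of $A$ except a part of measure $o(\omega)$. Take this point as the origin, discard that part, and rescale lengths by $1/r$. Along a further subsequence the indicator of $A$ converges weakly in $L^2$ to a function $0\le\phi\le1$.

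In the limit, $\phi\otimes\phi$ gives zero mass to the open set of unlinked pairs. The Lebesgue density points of $\{\phi>0\}$ therefore form a set of diameter at most 1. By the isodiametric inequality, $\int\phi$ is at most the volume of a ball of diameter 1. This is (C2).

\textit{The hyperbolic disk, $\alpha\le1$.} The centered disk of radius $R/2$ is a clique, with the measure given in Eq.~(\ref{omega}). We use the Riesz inequality on the hyperbolic plane (Theorem 2 of Ref.~\cite{BH}). It states that, for nonnegative compactly supported $\phi,\psi$ and nonincreasing $K\ge0$, the area integral $\iint\phi(h)\psi(h')K(d(h,h'))$ does not decrease when $\phi,\psi$ are replaced by their symmetric decreasing rearrangements.

The density $g\propto\sinh(\alpha r)/\sinh r$ of $\rho$ with respect to area is nonincreasing. So the rearrangement of $g1_A$ is at most $g$ and has integral $\rho(A)$. Moving mass radially inward only adds links. Hence
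\[
p(A,B)\le p(A^*,B^*),
\]
where $A^*,B^*$ are the centered disks with the same $\rho$ measures as $A,B$.

Let these disks have radii $R-y$ and $R-y'$. Integrating Eq.~(\ref{theta}) with $\sigma=\alpha/2$ gives $p(A^*,B^*)\le C\omega e^{-\alpha(y+y')/2}$. This is (C1) if both radii are at least 1. Otherwise $\rho(A)\rho(B)\le C\omega^2$, and (C1) is trivial. (For $\alpha=1$ this bound is closely related to the endpoint Kunze-Stein estimate \cite{Ionescu}.)

If $\rho(A)\ge(1+\eta)\omega$, then $A^*$ has radius at least $R/2+v$, with $v=v(\eta)>0$. The annulus $R/2+v/2\le r\le R/2+v$ has measure at least $c\omega$. Its pairs with $\sin^2(\theta/2)>e^{-v/2}$ are unlinked for large $N$. Thus $\rho(A)^2-p(A,A)\ge c\omega^2$, which proves (C2).

\textit{The hyperbolic disk, $\alpha>1$.} Put $\lambda=1/(2\alpha)$, $\xi=\theta e^{R/2}/2$ and $u=e^{-\alpha y}$, where $\theta$ is the polar angle. At bounded depth, $d\rho=(1+o(1))e^{-R/2}d\xi\,du/\pi$, and the link rule converges to
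\[
|\xi-\xi'|\le(uu')^{-\lambda},\qquad(\xi,u)\in\mathbb R\times(0,1].
\]
This is the usual half-plane limit of the model \cite{FHMS}. We show that its largest clique has area $B_\alpha$.

Consider a clique. If its sections at $u$ and $u'$ are both nonempty, their lengths sum to at most $2(uu')^{-\lambda}$. Let the set of $u$ with a section of positive length have measure $M\le1$. Parametrize it increasingly and by measure, as $u(v)\ge v$ with $0<v<M$. Pairing $v$ with $M-v$ bounds the area by
\[
\int_0^M[v(M-v)]^{-\lambda}dv=M^{1-2\lambda}B_\alpha\le B_\alpha .
\]

For the converse we use the optimal transport potential of this pairing. Let $w=u^{-\lambda}$ and $T(w)=(1-u)^{-\lambda}$. The map $T$ is a decreasing involution with fixed point $w_*=2^\lambda$. Define
\[
\Phi(w)=w_*^2/2+\int_{w_*}^wT(v)\,dv .
\]
Differentiation shows that $\Phi(w)+\Phi(T(w))=wT(w)$. The function $w\mapsto ww'-\Phi(w)$ is convex and is minimal where $T(w)=w'$. Hence $\Phi(w)+\Phi(w')\le ww'$ for all $w,w'$, and $\{|\xi|\le\Phi(w)\}$ is a clique. Since $-C\le\Phi\le Cw$, the function $\Phi$ is integrable in $u$. The area of the clique is at least $\int2\Phi\,du=\int wT(w)\,du=B_\alpha$. Truncating it at a large depth and shrinking it slightly gives a clique of the finite model with the measure in Eq.~(\ref{omega}).

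Equation~(\ref{norm}) with $q=2$ and $\sigma=1/2$ gives $\|p\|_2\le C\omega$, and hence (C1). The same estimate restricted to depths $y\ge Y$ gives the norm $C\omega e^{-(\alpha-1)Y}$. Let $A$ be as in (C2), and let $A_Y$ be its part of depth at least $Y$. Then
\[
\rho(A_Y)^2\le C\omega e^{-(\alpha-1)Y}\rho(A_Y)+o(\omega^2),\qquad\text{so}\qquad\rho(A_Y)\le C\omega e^{-(\alpha-1)Y}+o(\omega).
\]
To $A\setminus A_Y$ we apply the argument used for the torus. Unless this set has measure $o(\omega)$, one of its points is linked to all but $o(\omega)$ of it. After a rotation, the linked part lies in the box $|\xi|\le2e^Y$, $y\le Y$. The density points of the support of a weak limit form a clique of the half-plane model, whose area is at most $B_\alpha$. Thus $\limsup\rho(A)/\omega\le1+Ce^{-(\alpha-1)Y}$, and $Y\to\infty$ gives (C2).

\begin{thebibliography}{99}
\bibitem{Strauss} D. J. Strauss, Biometrika \textbf{62}, 467 (1975).
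\bibitem{Gates} D. J. Gates and M. Westcott, Ann. Inst. Statist. Math. \textbf{38}, 123 (1986).
\bibitem{OB} M. Ostilli and G. Bianconi, \textit{Statistical mechanics of random geometric graphs: Geometry-induced first order phase transition}, arXiv:1412.0756.
\bibitem{Hyper} D. Krioukov, F. Papadopoulos, M. Kitsak, A. Vahdat, and M. Bogu\~n\'a, Phys. Rev. E \textbf{82}, 036106 (2010).
\bibitem{CH} S. Chatterjee and M. Harel, Ann. Probab. \textbf{48}, 574 (2020); arXiv:1401.7577.
\bibitem{SZ} C. Stegehuis and B. Zwart, \textit{Scale-free graphs with many edges}, arXiv:2212.05907.
\bibitem{HHKMM} R. van der Hofstad, P. van der Hoorn, C. Kerriou, N. Maitra, and P. M\"orters, \textit{Condensation in scale-free geometric graphs with excess edges}, arXiv:2405.20425.
\bibitem{RT} P. Raghavendra and N. Tan, \textit{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. SODA (2012).
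\bibitem{JKR} V. Jain, F. Koehler, and A. Risteski, \textit{Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective}, Proc. STOC (2019).
\bibitem{HS} W. Hoeffding and S. S. Shrikhande, Ann. Math. Statist. \textbf{26}, 439 (1955).
\bibitem{Hoeffding} W. Hoeffding, J. Amer. Statist. Assoc. \textbf{58}, 13 (1963).
\bibitem{Wu} F. Y. Wu, Rev. Mod. Phys. \textbf{54}, 235 (1982).
\bibitem{GPP} L. Gugelmann, K. Panagiotou, and U. Peter, \textit{Random hyperbolic graphs: degree sequence and clustering}, arXiv:1205.1470.
\bibitem{LZ} E. Lubetzky and Y. Zhao, Random Struct. Algorithms \textbf{50}, 420 (2017).
\bibitem{BH} A. Burchard and H. Hajaiej, J. Funct. Anal. \textbf{233}, 561 (2006); arXiv:math/0506336.
\bibitem{Ionescu} A. D. Ionescu, Ann. of Math. \textbf{152}, 259 (2000).
\bibitem{FHMS} N. Fountoulakis, P. van der Hoorn, T. M\"uller, and M. Schepers, \textit{Clustering in a hyperbolic model of complex networks}, arXiv:2003.05525.
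\end{thebibliography}

\end{document}
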